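\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{A short proof of the almost sure growth law\\ for dynamical maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $(f,\XX,\nu)$ be a measure preserving system, and let $M_n$ be the largest
value of $-\log\dist(\cdot,\tilde x)$ on the first $n$ points of an orbit.
Holland, Nicol and T\"or\"ok showed that $M_n/\log n$ tends almost surely to the
reciprocal of the local dimension at $\tilde x$ when correlations decay
exponentially, and gave two-sided bounds when the decay is polynomial. We prove
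both statements by one argument of about a page. The orbit is inspected only
along an arithmetic progression of times, so that short returns to $\tilde x$
never have to be estimated. The proof uses nothing beyond the first
Borel--Cantelli lemma, and needs no regularity of $\nu$ on annuli.
\end{abstract}

\section{Introduction}\label{sec.intro}
Throughout, $\XX$ is a metric space, $\nu$ is a Borel probability measure on
$\XX$, and $f:\XX\to\XX$ is a measurable map preserving $\nu$. Fix
$\tilde x\in\XX$, take the observable $\phi(x)=-\log\dist(x,\tilde x)$, and put
\begin{equation}\label{eq.process}
X_i=\phi\circ f^{i-1},\qquad M_n=\max(X_1,\dots,X_n).
\end{equation}
The main theorem of Holland, Nicol and T\"or\"ok \cite[Theorem 2.2]{HNT} gives
the almost sure growth of $M_n$ in terms of the rate of mixing and the local
dimension of $\nu$ at $\tilde x$. Their proof goes through a strong
Borel--Cantelli lemma with an error term. That lemma rests on a theorem of
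Sprindzuk and on a bound for the measure of thin annuli.

For superpolynomial mixing, the theorem is equivalent to the logarithm law for
hitting times, which Galatolo \cite{G} had proved without the annulus bound, also
by way of a strong Borel--Cantelli lemma. Galatolo, Rousseau and Saussol
\cite{GRS} showed that this law can fail for polynomial mixing. Later arguments
avoid strong Borel--Cantelli lemmas by counting the visits to one ball at a time.
Ganotaki and Persson \cite{GP}, following Kleinbock, Konstantoulas and Richter,
do this for exponential mixing under an annulus bound. The shortest earlier
proof known to us, and the closest to ours, is that of Galatolo and Marinucci
\cite[Section 3 and Theorem 4.4]{GM}. It treats superpolynomial mixing, and is
written more generally for nonautonomous systems.

Each of these proofs estimates the variance of a sum over \emph{all} times. It
must then divide the pairs of times into close and distant ones, and bound the
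two classes separately. We keep from \cite{GP,GM} the use of a second moment, a
Lipschitz function vanishing outside a ball, and a geometric sequence of scales.
The simplification is to sum over the times $0,q,2q,\dots$ only. There are then no
close pairs, and the variance bound takes one line. This gives an inequality for
$M_n$ itself, valid for every rate of mixing, from which both cases of the
theorem follow with one choice of parameters. Thinning a sequence in this way is
an old device for strongly mixing processes; see \cite{P} for a recent use.

Section \ref{sec.results} states the results, and Section \ref{sec.proof}
contains the whole proof of the main theorem. The remaining sections give
examples, sharper constants and some comments, and are not needed for that proof.

\section{Statement of results}\label{sec.results}
Write $\|g\|_{\Lip}=\sup|g|+\Lip(g)$. Our only dynamical assumption is the
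following.
\begin{enumerate}
\item[(A1)] {\bf (Decay of correlations).} There is a non-increasing sequence
$\Theta(j)\to0$ such that, for all bounded Lipschitz $g,h$ and all $j\ge1$,
\[
\left|\int g\cdot h\circ f^j\,d\nu-\int g\,d\nu\int h\,d\nu\right|
\le\Theta(j)\,\|g\|_{\Lip}\|h\|_{\Lip}.
\]
\end{enumerate}
Let $B(r)$ be the open ball of radius $r$ about $\tilde x$, so that
$\{\phi>u\}=B(e^{-u})$. The local dimension of $\nu$ at $\tilde x$ is
\[
d=\lim_{r\to0}\frac{\log\nu(B(r))}{\log r},
\]
if the limit exists. In that case $\nu(B(r))=r^{d+o(1)}$ as $r\to0$.

\begin{thm}\label{thm.main}
Suppose that (A1) holds, and that the local dimension $d\in(0,\infty)$ exists at
$\tilde x$.
\begin{enumerate}
\item If $\Theta(n)=O(n^{-\zeta})$ for every $\zeta>0$, and in particular if
$\Theta(n)=O(\theta_0^n)$ for some $\theta_0<1$, then
\[
\lim_{n\to\infty}\frac{M_n}{\log n}=\frac1d\quad\textrm{a.s.}
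\]
\item If $\Theta(n)=O(n^{-\zeta})$ for some $\zeta>0$, then
\begin{equation}\label{eq.main}
\frac{\beta}{d}\le\liminf_{n\to\infty}\frac{M_n}{\log n}
\le\limsup_{n\to\infty}\frac{M_n}{\log n}\le\frac1d\quad\textrm{a.s.},
\end{equation}
where $\beta=\zeta/(\zeta+2+2/d)\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{rmk}
This is \cite[Theorem 2.2]{HNT} without its assumptions that $\nu$ is an ergodic
SRB measure and that the annulus bound holds. Section \ref{sec.refined} improves
on the explicit $\beta$ found in the proof there, and covers the degenerate
values $d=0,\infty$. To our recollection a hitting time bound equivalent to
\eqref{eq.main} appears in \cite{GRS}, and we do not claim this value of $\beta$
as new.
\end{rmk}

For $\alpha>0$, the maximum process of the observable
$\dist(x,\tilde x)^{-\alpha}$ is $W_n=e^{\alpha M_n}$.

\begin{cor}\label{cor.power}
In either case of Theorem \ref{thm.main}, with $\beta=1$ in Case 1, and for
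every $\epsilon>0$, almost surely
\[
n^{\alpha\beta/d-\epsilon}\le W_n\le n^{\alpha/d+\epsilon}
\quad\textrm{for all large } n.
\]
Moreover, there is no sequence $u_n>0$ for which $W_n/u_n\to1$ almost surely, or
even in probability.
\end{cor}

The first statement corresponds to \cite[Theorem 2.5]{HNT}. The second is the
absence of a growth rate which is deduced there from a zero--infinity law for
$\limsup W_n/u_n$, under stronger hypotheses \cite[Theorem 2.7]{HNT}. We do not
reprove that zero--infinity law.

\section{Almost sure growth rates via sparse sampling}\label{sec.proof}

\subsection{The probability of missing a ball}
\begin{prop}\label{prop.miss}
Suppose that (A1) holds. Let $0<r\le1$ and $p=\nu(B(r/2))>0$. Then for all
integers $m,q\ge1$,
\begin{equation}\label{eq.miss}
\nu\{M_{mq}\le\log(1/r)\}\le\frac{2}{mp}+\frac{16\,\Theta(q)}{r^2p^2}.
\end{equation}
\end{prop}
\begin{proof}
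Let $g(x)=\max\{r-\dist(x,\tilde x),0\}$ and $I=\int g\,d\nu$. Then
$0\le g\le r$, $\|g\|_{\Lip}\le2$ and $I\ge rp/2$. Consider the $m$ functions
$g\circ f^{jq}$, $0\le j<m$. By invariance of $\nu$, each has mean $I$ and
variance at most $\int g^2d\nu\le rI$. By invariance and (A1), any two of them
have covariance at most $4\Theta(q)$. They all vanish on the event in
\eqref{eq.miss}, so
\begin{equation}\label{eq.variance}
I^2\,\nu\{M_{mq}\le\log(1/r)\}
\le\int\Big(I-\frac1m\sum_{j=0}^{m-1}g\circ f^{jq}\Big)^2d\nu
\le\frac{rI}{m}+4\Theta(q).
\end{equation}
Divide by $I^2$ and use $I\ge rp/2$.
\end{proof}

\subsection{Proof of the main theorem}
Since $\beta\to1$ as $\zeta\to\infty$, Case 1 follows from Case 2 applied with
$\zeta=1,2,\dots$. It remains to prove \eqref{eq.main}. All limits in $s$ below
are taken along a sequence.

\paragraph{Upper bound.} Let $0<s<d$. The probabilities
\[
\nu\{X_n>s^{-1}\log n\}=\nu(B(n^{-1/s}))=n^{-d/s+o(1)}
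\]
are summable. By the first Borel--Cantelli lemma, almost surely
$X_n\le s^{-1}\log n$ for all large $n$. Every $X_n$ is almost surely finite,
because $d>0$ gives $\nu\{\tilde x\}=0$. Hence $\limsup M_n/\log n\le1/s$ almost
surely. Let $s\uparrow d$.

\paragraph{Lower bound.} Let $s>d$. For $k\ge1$ apply Proposition
\ref{prop.miss} with
\[
r=e^{-k},\qquad m_k=\lceil e^{sk}\rceil,\qquad
q_k=\lceil e^{(2s+2)k/\zeta}\rceil .
\]
Here $p=e^{-dk+o(k)}$ and $\Theta(q_k)=O(e^{-(2s+2)k})$, so
\[
\nu\{M_{m_kq_k}\le k\}\le e^{-(s-d)k+o(k)}+e^{-2(s-d)k+o(k)}.
\]
This is summable, so almost surely $M_{m_kq_k}>k$ for all large $k$. Now
$m_kq_k\le4e^{\gamma k}$, where $\gamma=s+(2s+2)/\zeta$. For large $n$, the
integer $k=\lfloor\gamma^{-1}\log(n/4)\rfloor$ therefore satisfies
$m_kq_k\le n$, and so $M_n>k$. Hence $\liminf M_n/\log n\ge1/\gamma$ almost
surely. As $s\downarrow d$, we have $1/\gamma\to\beta/d$. \qed

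\subsection{Power law observables}
\begin{proof}[Proof of Corollary \ref{cor.power}]
The bounds are Theorem \ref{thm.main} exponentiated. Suppose that $W_n/u_n\to1$
in probability. We have $W_{2n}=\max(W_n,W_n\circ f^n)$, and both entries have
the distribution of $W_n$. So $W_{2n}/u_n\to1$ in probability, and therefore
$u_{2n}/u_n\to1$. It follows that $\log u_{2^k}=o(k)$, and hence that
$M_{2^k}/k\to0$ in probability. This contradicts the lower bound in Theorem
\ref{thm.main}.
\end{proof}

For independent variables, the slow variation of $u_n$ used here goes back to
Gnedenko's work on the relative stability of maxima \cite{Gn}.

\section{Application of results}\label{sec.applications}

\subsubsection*{Young towers}
Mixing systems modelled by a Young tower with exponential tails satisfy (A1)
with an exponential rate \cite{Y1}. Case 1 of Theorem \ref{thm.main} thus applies
at every point with a local dimension in $(0,\infty)$. The annulus estimates used
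for H\'enon and Lozi maps in \cite{HNT} are not needed.

\subsubsection*{Intermittent maps}
For $0<a<1$, let $f(x)=x(1+2^ax^a)$ on $[0,\frac12)$ and $f(x)=2x-1$ on
$[\frac12,1]$. The absolutely continuous invariant measure satisfies (A1) with
$\zeta=1/a-1$ \cite{Y2}, and $d=1$ at each $\tilde x\ne0$. At these points Case 2
holds for every $a$, with $\beta=(1-a)/(1+3a)$.

\section{Refined estimates on the growth of $M_n$}\label{sec.refined}
Sharper bounds come from the same argument with other choices of $m$ and $q$.

\begin{prop}\label{prop.refined}
Suppose that (A1) holds, and that the local dimension $d\in(0,\infty)$ exists at
$\tilde x$.
\begin{enumerate}
\item Suppose that $\Theta(n)=O(\theta_0^n)$ for some $0<\theta_0<1$, and that
$\nu(B(r))/r^d$ is bounded away from $0$ and $\infty$ as $r\to0$. Then for every
$\eta>1$, almost surely for all large $n$,
\[
\log n-(1+\eta)\log\log n\le d\,M_n\le\log n+\eta\log\log n.
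\]
\item If $\Theta(n)=O(n^{-\zeta})$ with $\zeta>1$, then \eqref{eq.main} holds
with $\beta=\zeta/(\zeta+1+2/d)$.
\end{enumerate}
\end{prop}
\begin{proof}
Case 1. The levels $u_n=d^{-1}(\log n+\eta\log\log n)$ increase to infinity, and
$\nu\{X_n>u_n\}=O(n^{-1}(\log n)^{-\eta})$ is summable. The upper bound follows
as before.

For the lower bound, fix $\eta'\in(1,\eta)$ and an integer $K\ge1$ with
$\theta_0^Ke^{2d+2}<1$. Take $r=e^{-k}$, $m_k=\lceil k^{\eta'}e^{dk}\rceil$ and
$q_k=Kk$. The right side of \eqref{eq.miss} is $O(k^{-\eta'})$, so almost surely
$M_{m_kq_k}>k$ for all large $k$. Given $n$, put
$k=\lceil d^{-1}(\log n-(1+\eta)\log\log n)\rceil$. Then
$m_kq_k=O(n(\log n)^{\eta'-\eta})=o(n)$, so $M_n>k$ for all large $n$.

Case 2. The covariance of $g\circ f^{iq}$ and $g\circ f^{jq}$, $i\ne j$, is at
most $4\Theta(|i-j|q)$. So the term $4\Theta(q)$ in \eqref{eq.variance} can be
replaced by
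\[
\frac8m\sum_{l\ge1}\Theta(lq)=O(m^{-1}q^{-\zeta}).
\]
The lower bound in Section \ref{sec.proof} now goes through with the same $m_k$,
with $q_k=\lceil e^{(s+2)k/\zeta}\rceil$, and with $\gamma=s+(s+2)/\zeta$.
\end{proof}

Case 1 applies to the tent map at every point. It gives any coefficient greater
than $2$ in the lower bound, where \cite{HNT} has $3$. The same coefficient was
reached in \cite[Theorem 3]{GP} under an annulus bound.

We now compare our constants and hypotheses with those of \cite{HNT}. The annulus
bound assumed there reads:
\begin{enumerate}
\item[(A2)] There are $C,\delta,r_0>0$ such that
$\nu(B(r+\epsilon))-\nu(B(r))\le C\epsilon^\delta$ whenever $0<\epsilon<r<r_0$.
\end{enumerate}
Summing it over the annuli between the radii $(2/3)^jr$, $j\ge0$, gives
\begin{equation}\label{eq.annuli}
\nu(B(r))\le\nu\{\tilde x\}+O(r^\delta).
\end{equation}

\begin{rmk}
Assume (A2) and $0<d<\infty$. Then $\delta\le d$ by \eqref{eq.annuli}. Also
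$\delta\le1$, since otherwise $\nu(B(r))$ would be constant on $(0,r_0)$. With
$c=2/\delta$, the proof in \cite{HNT} allows any $\beta<(\zeta-c)/(\zeta+1)$, and
so requires $\zeta>c\ge2$. Case 2 of Proposition \ref{prop.refined} then applies
and gives a larger constant:
\[
\frac{\zeta}{\zeta+1+2/d}\ge\frac{\zeta}{\zeta+1+c}>\frac{\zeta-c}{\zeta+1}.
\]
\end{rmk}

\begin{rmk}
The degenerate dimensions are immediate. If $d=\infty$, the proof of the upper
bound works for every $s>0$. Since $M_n\ge X_1>-\infty$, we get
$M_n/\log n\to0$ almost surely. If $d=0$ and (A2) holds, then $\tilde x$ is an
atom by \eqref{eq.annuli}. For ergodic $\nu$, as assumed in \cite{HNT}, almost
every orbit then hits $\tilde x$, and $M_n=\infty$ for all large $n$.
\end{rmk}

\section{Discussion}
Discarding most of the orbit costs nothing in Theorem \ref{thm.main}, for the
following reason. In \cite{GP,GM}, two times less than $q$ apart are handled by
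the trivial bound, as though they were perfectly correlated. A block of $q$
consecutive observations is therefore worth no more in those estimates than a
single observation. Keeping one observation from each block gives the same bound
and leaves no short returns to consider. In particular, it makes no difference
whether $\tilde x$ is periodic.

The method has its limits. It does not give the asymptotic number of visits to
shrinking balls, which the strong Borel--Cantelli lemmas of \cite{G,HNT}
provide. Nor does it show that the constant $\beta$ is optimal, although by the
examples of \cite{GRS} one cannot take $\beta=1$ for all polynomially mixing
systems.

\end{document}
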